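# A short proof of the Silvestre–Snelson counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silvestre and Snelson showed that nonsymmetric integro-differential equations of order $\alpha<1$, written with the usual gradient correction, admit no a priori modulus of continuity. We give a short, self-contained proof. A geometric series replaces their singular integral computations, and a single perturbation of the kernel makes the equation hold exactly. The solutions obtained are smooth and solve the equation classically.

## 1. Background and statement

Let $n\ge1$, $0<\alpha<1$ and $0<\lambda<\Lambda$. Consider the operators

$$
L_Ku(x)=\int_{\mathbb R^n}\big(u(x+y)-u(x)-y\cdot\nabla u(x)\,\chi_{B_1}(y)\big)K(x,y)\,dy
$$

whose kernels satisfy

$$
\frac{\lambda}{|y|^{n+\alpha}}\le K(x,y)\le\frac{\Lambda}{|y|^{n+\alpha}}. \tag{1}
$$

If $K$ is even in $y$, bounded solutions of $L_Ku=0$ satisfy interior Hölder estimates, by Bass and Levin [1]. Such estimates also hold for nonsymmetric kernels if the gradient correction is omitted; see, for example, Schwab and Silvestre [3].

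For nonsymmetric kernels the correction acts as a drift. Silvestre, Vicol and Zlatoš [5] showed that supercritical drifts can destroy continuity in parabolic equations. Silvestre and Snelson [4, Theorem 1] then proved that solutions of $L_Ku=0$ with $|u|\le 1$ obey no a priori modulus of continuity. Theirs is the only earlier proof of this theorem that I know. We prove it in the following slightly stronger form.

**Theorem.** *There is $c=c(n,\alpha,\lambda,\Lambda)>0$ such that, for every $r\in(0,1)$, there are a kernel $K$ satisfying (1) and a function $u\in C^\infty(\mathbb R^n)$ with*

$$
|u|\le1\ \text{ in }\mathbb R^n,\qquad L_Ku=0\ \text{ at every point of }B_1,\qquad u(re_1)-u(0)\ge c. \tag{2}
$$

Given a modulus of continuity $\eta$, choose $r$ with $\eta(r)<c$. Then $u$ does not obey $\eta$ at the origin. This is Theorem 1 of [4], for the full range of parameters.

**What is new.** The proof in [4] adds a truncated fractional power and a truncated linear function to a steep step. It estimates the fractional Laplacian of each of the three pieces separately. It then perturbs the kernel twice, first to make the right-hand side bounded and then to make it zero. The resulting solution is not differentiable on $\{x_1=0\}$, where the equation is understood in the viscosity sense.

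Our proof rests on three observations.

1. Moving some kernel mass from inside $B_1$ to outside reduces the theorem to a single one-dimensional inequality, $|AU|\le\varepsilon U'$. Here $A$ is a multiple of the fractional Laplacian.
2. A geometric series turns a step into a solution of this inequality, up to an additive constant that does not depend on the width of the step.
3. A slow sine wave, which is an eigenfunction of $A$, absorbs that constant.

No singular integral has to be evaluated, and no viscosity solutions are needed. The argument also extends unchanged to more general kernels (Section 4).

From [4] we keep the plan of adding increasing corrections to a one-dimensional step and choosing the kernel afterwards. The sine plays the role of their truncated linear function. The series is the device known in the theory of weights as Rubio de Francia's iteration [2]. No result from the references is used in the proof.

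## 2. The one-dimensional inequality

Put $J(y)=\frac{\lambda+\Lambda}{2}|y|^{-n-\alpha}$. Since $0<\alpha<1$,

$$
J\ge0,\qquad J(-y)=J(y),\qquad\int_{\mathbb R^n}\min(1,|y|)\,J(y)\,dy<\infty. \tag{3}
$$

Let $C_b^\infty$ be the space of smooth functions on $\mathbb R$ that are bounded together with each of their derivatives. For $f\in C_b^\infty$ define

$$
Af(t)=\int_{\mathbb R^n}\big(f(t+y_1)-f(t)\big)J(y)\,dy .
$$

By (3), the integral converges absolutely and may be differentiated under the integral sign. Thus $Af$ is smooth.

**Lemma.** *For every $\varepsilon>0$ there is $C=C(\varepsilon,J)$ such that, for every $r\in(0,1)$, some $U\in C_b^\infty$ satisfies*

- (a) $|AU|\le\varepsilon U'$ *on* $[-1,1]$;
- (b) $U'>0$ *on* $[-3,3]$;
- (c) $|U|\le C$ *on* $\mathbb R$, *and* $U(r)-U(0)\ge\frac12$.

*Proof.* **Step 1: a convolution bound.** For $h\in\mathbb R$ let

$$
N(h)=\int_{\{y_1>|h|\}}J(y)\,dy=\int_{\{y_1<-|h|\}}J(y)\,dy .
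$$

This function is even and nonincreasing in $|h|$, and $\int_{-1}^1N=\int\min(1,|y_1|)J(y)\,dy<\infty$.

Let $f\in C_b^\infty$ with $f'\ge0$. Then $|f(t+y_1)-f(t)|$ is the integral of $f'(t+h)$ over the $h$ between $0$ and $y_1$. By Tonelli's theorem,

$$
|Af(t)|\le\int_{\mathbb R}f'(t+h)N(h)\,dh=(N*f')(t).
$$

Choose $\delta>0$ so small that $k=\varepsilon^{-1}N\chi_{(-\delta,\delta)}$ has integral at most $\frac12$, and put $M=N(\delta)$. Then $N\le\varepsilon k+M$. Since $\int f'\le2\|f\|_\infty$, we obtain

$$
|Af|\le\varepsilon\,k*f'+2M\|f\|_\infty. \tag{4}
$$

**Step 2: the series.** Let $\varphi(t)=\tanh(t/r)$ and

$$
v=\varphi+k*\varphi+k*k*\varphi+\cdots .
$$

Convolution with $k$ commutes with differentiation, preserves nonnegativity, and has norm at most $\frac12$ on $L^\infty$. So the series and each of its differentiated series converge uniformly. Hence $v\in C_b^\infty$, and

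$$
|v|\le2,\qquad v'\ge\varphi'>0,\qquad k*v'=v'-\varphi'\le v'.
$$

By (4),

$$
|Av|\le\varepsilon v'+4M\quad\text{on }\mathbb R. \tag{5}
$$

**Step 3: the sine.** Let $w(t)=R\sin(t/R)$. The addition formula and the evenness of $J$ give

$$
Aw=-\sigma_Rw,\qquad\sigma_R=\int_{\mathbb R^n}\big(1-\cos(y_1/R)\big)J(y)\,dy\ge 0.
$$

By (3) and dominated convergence, $\sigma_R\to0$ as $R\to\infty$. Fix $R\ge3$ with $\sigma_R\le\varepsilon/4$. We have $w'\ge\cos1>\frac12$ on $[-3,3]$ and $|w|\le1$ on $[-1,1]$. Therefore

$$
|Aw|\le\frac\varepsilon4\le\varepsilon w'-\frac\varepsilon4\quad\text{on }[-1,1]. \tag{6}
$$

Now set

$$
U=v+\frac{16M}{\varepsilon}\,w .
$$

Adding $16M/\varepsilon$ times (6) to (5) gives (a). On $[-3,3]$ we have $U'\ge\varphi'>0$. This gives (b), and also $U(r)-U(0)\ge\tanh1>\frac12$. Finally, $|U|\le C:=2+16MR/\varepsilon$, and neither $M$ nor $R$ depends on $r$. ∎

## 3. Proof of the theorem

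Fix a smooth function $\zeta\not\equiv0$, compactly supported in $\{y\in B_1:y_1>\frac12\}$, with $0\le\zeta\le2^{-n-\alpha}\,\frac{\Lambda-\lambda}{2}$. Put

$$
Z(y)=\zeta(y-e_1)-\zeta(y),\qquad\varepsilon=\int_{\mathbb R^n}y_1\zeta(y)\,dy>0 .
$$

The function $Z$ is supported in $\{\frac12<|y|<2\}$, and $|Z|\le\max\zeta$. Hence

$$
|Z(y)|\le\frac{\Lambda-\lambda}{2}\,|y|^{-n-\alpha}. \tag{7}
$$

Take $C$ and $U$ from the Lemma, for this $\varepsilon$ and the given $r$. Regard $U$ as a function on $\mathbb R^n$ that depends only on $t=x_1$. The function $y\chi_{B_1}(y)J(y)$ is integrable and odd, so

$$
L_JU(x)=AU(t).
$$

The bump $\zeta(y)$ is supported inside $B_1$, and $\zeta(y-e_1)$ is supported outside $B_1$. Only the first one meets the gradient correction. Changing variables in the second gives

$$
L_ZU(x)=D(t):=\int_{\mathbb R^n}\big(U(t+y_1+1)-U(t+y_1)\big)\zeta(y)\,dy+\varepsilon U'(t).
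$$

If $|t|\le1$ and $y\in\operatorname{supp}\zeta$, both $t+y_1$ and $t+y_1+1$ lie in $[-3,3]$. The last integrand is then nonnegative by (b). Thus, on $[-1,1]$, we have $D\ge\varepsilon U'>0$, and $|AU|\le D$ by (a).

Define

$$
K(x,y)=J(y)+a(x_1)Z(y),\qquad
a(t)=\begin{cases}-AU(t)/D(t),&|t|\le1,\\[2pt] 0,&|t|>1.\end{cases}
$$

Since $|a|\le1$, inequality (7) shows that $K$ satisfies (1). For every $x\in B_1$,

$$
L_KU(x)=AU(x_1)+a(x_1)D(x_1)=0 .
$$

By (c), the smooth function $u(x)=U(x_1)/C$ satisfies (2) with $c=1/(2C)$, which does not depend on $r$. ∎

## 4. Two by-products

**The kernel is regular.** Since $AU$ and $D$ are smooth and $D>0$ on $[-1,1]$, the kernel $K$ is smooth on $B_1\times(\mathbb R^n\setminus\{0\})$. It equals $\frac{\lambda+\Lambda}2|y|^{-n-\alpha}$ when $|y|\le\frac12$ or $|y|\ge2$. So no asymmetry is needed near $y=0$ or near infinity.

**Homogeneity is not needed.** The formula for $J$ and the upper bound on $\zeta$ were used in the proof only to check (1). Everything else used only (3).

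Let $J$ be any measurable kernel that satisfies (3) and is bounded below by a positive constant on $\{\frac12<|y|<2\}$. Given $\theta\in(0,1)$, take $\zeta$ so small that $|Z|\le\theta J$. The same proof then gives (2), with $c=c(J,\theta)>0$, for a kernel satisfying

$$
(1-\theta)J(y)\le K(x,y)\le(1+\theta)J(y).
$$

An example is $J(y)=|y|^{-n-1}\big(\log(e+1/|y|)\big)^{-2}$, which is more singular at the origin than every kernel of order $\alpha<1$. The integrability condition in (3) also appears, for radial kernels, in the two-dimensional parabolic counterexample [5, Theorem 1.5].

## References

[1] R. F. Bass and D. A. Levin, *Harnack inequalities for jump processes*, Potential Anal. **17** (2002), 375–388.

[2] J. L. Rubio de Francia, *Factorization theory and $A_p$ weights*, Amer. J. Math. **106** (1984), 533–547.

[3] R. W. Schwab and L. Silvestre, *Regularity for parabolic integro-differential equations with very irregular kernels*, Anal. PDE **9** (2016), 727–772.

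[4] L. Silvestre and S. Snelson, *An integro-differential equation without continuous solutions*, arXiv:1508.05410 (2015).

[5] L. Silvestre, V. Vicol and A. Zlatoš, *On the loss of continuity for super-critical drift-diffusion equations*, Arch. Ration. Mech. Anal. **207** (2013), 845–877; arXiv:1205.4364.
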